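\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Err}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}

\title{A short error analysis of Euler and midpoint tau-leaping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson, Ganguly and Kurtz proved that midpoint tau-leaping is more
accurate than Euler tau-leaping, strongly and weakly, when a system of
size $V$ is simulated with step $h=V^{-\beta}$, $0<\beta<1$. We derive
their strong bounds, their limits for the error processes and their
weak estimates by one short argument. When the exact and midpoint
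processes run on the same Poisson clocks, their $L^1$ distance is
$\OO(h^2+hV^{-1/2})$, which improves on the original bound. The gain is
large enough that the weak error can be found by taking expectations in
the linearized error equation, with no use of the backward equation.
This also identifies the leading term of the midpoint weak error for
$\beta\ge1/3$, a case those authors left open.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the comparison between Euler and
midpoint tau-leaping made by Anderson, Ganguly and Kurtz \cite{AGK}.
Their result says that, with system size $V$ and step $V^{-\beta}$, the
Euler method has strong and weak errors of order $V^{-\beta}$, whereas
the midpoint method has strong error
$\OO(V^{-\min\{2\beta,(1+\beta)/2\}})$ and weak error
$\OO(V^{-2\beta})$. In \cite{AGK} the result and its exact asymptotic
forms are divided among seven theorems. We prove all seven, and we
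strengthen both the strong bound and the weak limit for the midpoint
method. No result of \cite{AGK} is assumed.

\subsection{The basic model}

Consider $d$ species and finitely many reactions, the $k$th of which
changes the vector of molecule counts by $\nu_k\in\mathbb Z^d$. Let $X$
be that vector divided by the system size $V$. In state $y$, reaction
$k$ fires at rate $VA_k^V(y)$. In terms of independent unit-rate
Poisson processes $Y_k$,
\begin{equation}\label{eq:X}
X(t)=x_0^V+\frac1V\sum_kY_k\Big(V\int_0^ta_k(s)\,ds\Big)\nu_k,
\qquad a_k(s)=A_k^V(X(s)).
\end{equation}
The drift of $X$ is $F^V=\sum_kA_k^V\nu_k$. We suppress the dependence
of random processes on $V$.

\subsection{Numerical methods}

Tau-leaping, due to Gillespie \cite{Gil}, freezes the rates between
the grid points $t_n=nh$. Put $\eta(s)=h\lfloor s/h\rfloor$. Both
methods studied here have the form
\begin{equation}\label{eq:Z}
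Z(t)=x_0^V+\frac1V\sum_kY_k\Big(V\int_0^tb_k(s)\,ds\Big)\nu_k,
\qquad b_k(s)=A_k^V(\hat Z(s)),
\end{equation}
where
\[
z(s)=Z(\eta(s)),\qquad \hat Z(s)=z(s)+\theta hF^V(z(s)).
\]
We handle them together by setting
\[
(\theta,p)=(0,1)\ \text{ for the Euler method},\qquad
(\theta,p)=(\tfrac12,2)\ \text{ for the midpoint method}.
\]

\subsection{Previous error analyses}

The limit $h\to0$ for a fixed model was treated by Rathinam et al.\
\cite{RPCG} and by Li \cite{Li}. The scaling used here was introduced
in \cite{AGK}. There the midpoint weak bound is proved separately from
the strong results, using the backward equation and estimates, uniform
in $V$, for the first and second differences of its solution. Hu, Li
and Min \cite{HLM} subsequently developed weak Taylor expansions that
track the system size. Anderson and Koyama \cite{AKo} obtained weak
bounds for more general scalings, which we do not consider, by
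combining one-step expansions with regularity of the semigroup. Riedler
and Notarangelo \cite{RN} extended the strong analysis to hybrid
systems, bounding the global error by the sum of the $L^1$ norms of the
local errors.

Several of our tools are taken from \cite{AGK}: the two couplings (the
second goes back to Kurtz \cite{K82}), the optional stopping identity
\eqref{eq:wald}, the decomposition \eqref{eq:error}, the correction $R$
and the appeal to the martingale central limit theorem. We bound the
martingale in the second coupling by first proving an $L^1$ estimate,
as Anderson and Higham do \cite{AH}. Comparison with the deterministic
limit is classical \cite{K78} and was used for variances of coupled
tau-leap paths in \cite{AHS}. For diffusions, weak errors were obtained
from a linear error equation by Cl\'ement, Kohatsu-Higa and Lamberton
\cite{CKL}, by means of Malliavin calculus. Finally, it is a standard
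principle that centered local errors should be summed in mean square;
see \cite{MT} for equations with small noise. The resulting order
$hV^{-1/2}$ occurs in \cite[Lemma~3.13]{AGK}, but is not used in the
strong bound of that paper.

The simplification comes from combining this last estimate with optional
stopping. Doing so gives the midpoint strong error
$\OO(h^2+hV^{-1/2})$. Outside an event of negligible probability, both
processes stay within $\sqrt h$ of a deterministic path. Linearizing
about that path therefore costs only
\[
\sqrt h\,(h^2+hV^{-1/2})=h^2\big(\sqrt h+(Vh)^{-1/2}\big)=o(h^2),
\]
and the weak error follows in a few lines. No regularity theory for the
semigroup is needed. We also avoid the higher moment bounds for
increments, the bootstrap arguments on exponents and the auxiliary
central limit theorem in Section~3 of \cite{AGK}.

\subsection{Paper outline}

Section~\ref{sec:assump} states the assumptions.
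Section~\ref{sec:strong} contains the strong analysis:
Theorem~\ref{thm:strong} implies Theorems 3.2 and 3.3 of \cite{AGK}, and
Theorem~\ref{thm:exact} gives Theorems 3.10 and 3.17. In
Section~\ref{sec:weak}, Theorem~\ref{thm:weak} gives Theorems 4.1, 4.2
and 4.5. Section~\ref{sec:example} checks the constants on an example.
The Appendix states the two textbook results on counting processes and
martingale limits that we use.

\section{Assumptions on the model}\label{sec:assump}

Fix $T>0$ and $0<\beta<1$, and let $h=V^{-\beta}$ with $V\ge1$. Thus
$h\to0$ and $Vh=V^{1-\beta}\to\infty$ as $V\to\infty$. We assume the
following.
\begin{enumerate}
\item[(i)] The functions $A_k^V:\R^d\to[0,\infty)$ are $C^3$. They and
their derivatives up to order three are bounded by a constant $L$
independent of $V$.
\item[(ii)] As $V\to\infty$, $A_k^V\to A_k$ uniformly, together with
the derivatives up to order two, and the deterministic initial states
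$x_0^V$ converge to $x_0$.
\end{enumerate}
Let $F=\sum_kA_k\nu_k$, and define $x^V$ and $x$ by
\[
\dot x^V=F^V(x^V),\quad x^V(0)=x_0^V,\qquad\qquad
\dot x=F(x),\quad x(0)=x_0.
\]
With $\|w\|=\sup_{t\le T}|w(t)|$, Gronwall's inequality gives
$\|x^V-x\|\to0$.

The model of \cite{AGK} is mass action kinetics with a cutoff,
\[
A_k^V(y)=\gamma(y)\,d_k\prod_{\ell=1}^d\
\prod_{0\le j<\nu^s_{k\ell}}(y_\ell-j/V).
\]
Here $d_k>0$, the vector $\nu_k^s$ lists the inputs of reaction $k$,
and $\gamma\ge0$ is smooth, compactly supported in the open positive
orthant and equal to one near the path of $x$. It satisfies (i) and
(ii) as soon as $V$ is large enough for the rates to be nonnegative.

Constants $C$ may change from line to line but do not depend on $V$ or
on $t\le T$, and the symbols $\OO$ and $o$ are uniform in $t\le T$. We
write $Dg$ and $Hg$ for the derivative and Hessian of $g$, and
$F^THF\,F$ for the vector with components $F^T(HF_i)F$.

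\section{Strong error analysis}\label{sec:strong}

We use two couplings. In the \emph{common-clock coupling}, the
processes $Y_k$ in \eqref{eq:X} and \eqref{eq:Z} are the same. In the
\emph{split coupling}, the $Y_{k,i}$ are independent unit-rate Poisson
processes and
\begin{equation}\label{eq:split}
\begin{aligned}
X(t)&=x_0^V+\frac1V\sum_k\Big[Y_{k,1}\Big(V\!\int_0^ta_k\wedge b_k\,ds\Big)
+Y_{k,2}\Big(V\!\int_0^t(a_k-b_k)^+ds\Big)\Big]\nu_k,\\
Z(t)&=x_0^V+\frac1V\sum_k\Big[Y_{k,1}\Big(V\!\int_0^ta_k\wedge b_k\,ds\Big)
+Y_{k,3}\Big(V\!\int_0^t(b_k-a_k)^+ds\Big)\Big]\nu_k.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:rtc}, the marginal laws of $X$ and $Z$ do not depend
on the coupling. Define
\begin{gather*}
\Delta=X-Z,\qquad M(t)=\Delta(t)-\sum_k\int_0^t(a_k-b_k)\,ds\,\nu_k,\\
Q_k(t)=\int_0^t\big[A_k^V(Z)-A_k^V(\hat Z)\big]ds.
\end{gather*}
Under either coupling, $\E M(t)=0$ by the same lemma, and
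\begin{equation}\label{eq:error}
\Delta(t)=M(t)+\int_0^t\big[F^V(X)-F^V(Z)\big]ds+\sum_kQ_k(t)\nu_k.
\end{equation}

\subsection{Preliminaries}

We need one lemma for each of the last two terms of \eqref{eq:error}.
Let $u(s)=(s-\eta(s))/h$ be the elapsed fraction of the current step,
and put
\[
\bar Z=z+uhF^V(\hat Z),\qquad \xi=Z-\bar Z,\qquad
S_k(t)=\int_0^t\nabla A_k^V(\bar Z)\cdot\xi\,ds.
\]
Given the path of $Z$ up to $\eta(s)$, the reaction counts on
$(\eta(s),s]$ are independent Poisson variables with means $Vuhb_k$.
Hence $\xi(s)$ has conditional mean zero, and
\begin{equation}\label{eq:xi}
\E|\xi(s)|^2\le Ch/V=o(h^2).
\end{equation}

\begin{lemma}\label{lem:step}
With $A=A_k^V$, and with a deterministic constant in the remainder,
\begin{equation}\label{eq:taylor}
\begin{aligned}
A(Z)-A(\hat Z)={}&\nabla A(\bar Z)\cdot\xi
+h(u-\theta)\nabla A(\hat Z)\cdot F^V(z)\\
&+h^2\Big[\theta u\,\nabla A\cdot DF^VF^V
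+\tfrac12(u-\theta)^2(F^V)^THA\,F^V\Big](z)+\OO(h^3+|\xi|^2).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:SQ}
\E S_k(t)=0,\qquad \E\|S_k\|\le ChV^{-1/2},\qquad
\E\|Q_k\|\le C(h^p+hV^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's theorem gives
$A(Z)=A(\bar Z)+\nabla A(\bar Z)\cdot\xi+\OO(|\xi|^2)$ and
\[
\bar Z-\hat Z=uhF^V(\hat Z)-\theta hF^V(z)
=h(u-\theta)F^V(z)+h^2\theta u\,(DF^VF^V)(z)+\OO(h^3).
\]
Expand $A(\bar Z)$ to second order about $\hat Z$, and replace $\hat Z$
by $z$ in the terms of order $h^2$. This yields \eqref{eq:taylor}.

Since $\bar Z(s)$ is known at time $\eta(s)$, the integrand of $S_k$ has
conditional mean zero. So $\E S_k(t)=0$ and $(S_k(t_n))_n$ is a
martingale. The total variation of $S_k$ on the $n$th step is at most
$CI_n$, where $I_n=\int_{t_n}^{t_{n+1}}|\xi|\,ds$, and
$\E I_n^2\le Ch^3/V$ by \eqref{eq:xi} and Cauchy--Schwarz. Doob's
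inequality gives
\[
\E\|S_k\|^2\le2\,\E\max_{t_n\le T}S_k(t_n)^2+C\,\E\max_{t_n\le T}I_n^2
\le C\sum_{t_n\le T}\E I_n^2\le Ch^2/V.
\]

To bound $Q_k$, integrate \eqref{eq:taylor}. By \eqref{eq:xi}, the
second line contributes $\OO(h^2)$ to $\E\|Q_k\|$. The term containing
$h(u-\theta)$ contributes $\OO(h)$, which is enough when $p=1$. When
$\theta=\frac12$, that term integrates to zero over each complete step,
so
\begin{equation}\label{eq:saw}
\int_0^th(u-\tfrac12)\nabla A(\hat Z)\cdot F^V(z)\,ds
=\tfrac12h^2\big[(u^2-u)\nabla A(\hat Z)\cdot F^V(z)\big](t),
\end{equation}
which is $\OO(h^2)$.
\end{proof}

Let $\Gamma=\|X-x^V\|\vee\|Z-x^V\|$. Fix a closed ball $B$ that contains
every point within distance one of any $x^V(t)$, $t\le T$. For a $C^1$
function $g$, let $\omega_g$ be the modulus of continuity of $Dg$ on
$B$.

\begin{lemma}\label{lem:lin}
Under either coupling, $\E\Gamma\to0$. If $g$ is $C^1$ and
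$|g(y)|\le Ke^{K|y|}$, then
\begin{equation}\label{eq:lin}
\E\big|g(X(t))-g(Z(t))-Dg(x^V(t))\Delta(t)\big|
\le\omega_g(\sqrt h)\,\E|\Delta(t)|+\OO(h^3).
\end{equation}
The last term depends on $g$ only through $K$ and $\sup_B|Dg|$.
\end{lemma}

\begin{proof}
Let $W$ be the maximum of $V^{-1}\sup_{v\le LTV}|Y(v)-v|$ over the
finitely many driving Poisson processes $Y$. Then $X(t)$ and $Z(t)$
differ by at most $CW$ from $x_0^V+\int_0^tF^V(X)\,ds$ and
$x_0^V+\int_0^tF^V(\hat Z)\,ds$, respectively. Since
$|\hat Z(s)-x^V(s)|\le\sup_{s'\le s}|Z(s')-x^V(s')|+Ch$, Gronwall's
inequality gives
\[
\Gamma\le C(W+h).
\]
The Poisson moment generating function and the bound $e^y-1-y\le y^2$,
$|y|\le1$, show that $\E e^{\pm(Y(v)-v)/\sqrt V}\le e^{v/V}$. Applying
Doob's $L^2$ inequality to the submartingales
$e^{\pm(Y(v)-v)/(2\sqrt V)}$, we obtain $\E e^{\sqrt VW}\le C$. In
particular, $\E\Gamma\to0$.

On $\{\Gamma\le\sqrt h\}$, the segment from $Z(t)$ to $X(t)$ lies within
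$\sqrt h$ of $x^V(t)$. The variable on the left of \eqref{eq:lin} is
then at most $\omega_g(\sqrt h)|\Delta(t)|$. On $\{\Gamma>\sqrt h\}$ we
bound it by $Ce^{q\Gamma}$, with $q=K+1$. There is a constant $c>0$ such
that, for large $V$, this event implies $W\ge2c\Gamma$, and hence
$\sqrt VW\ge q\Gamma+c\sqrt{Vh}$. Therefore
\[
\E\big[e^{q\Gamma};\,\Gamma>\sqrt h\big]
\le e^{-c\sqrt{Vh}}\,\E e^{\sqrt VW}=\OO(h^3),
\]
because $Vh$ is a positive power of $V$.
\end{proof}

\subsection{Bounds on the strong error}

\begin{theorem}\label{thm:strong}
Under the common-clock coupling,
\[
\sup_{t\le T}\E|X(t)-Z(t)|\le C(h^p+hV^{-1/2}).
\]
The error is thus $\OO(V^{-\beta})$ for the Euler method and
$\OO(V^{-\min\{2\beta,\,\beta+1/2\}})$ for the midpoint method.
\end{theorem}

The midpoint exponent is at least the exponent
$\min\{2\beta,(1+\beta)/2\}$ of \cite{AGK}, and exceeds it when
$\beta>1/3$.

\begin{proof}
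Fix $k$ and $t$, and let $\sigma=V\int_0^ta_k\,ds$ and
$\tau=V\int_0^tb_k\,ds$. Let $\mathcal G_v$ be generated by $Y_k$ on
$[0,v]$ and by the whole paths of the other $Y_j$. Solving \eqref{eq:X}
with $Y_k(\cdot\wedge v)$ in place of $Y_k$ produces a
$\mathcal G_v$-measurable counterpart $\sigma_v$ of $\sigma$. If either
$\sigma$ or $\sigma_v$ is at most $v$, the corresponding solution
satisfies both equations on $[0,t]$, so $\sigma=\sigma_v$ by pathwise
uniqueness. Thus $\{\sigma\le v\}=\{\sigma_v\le v\}$, and $\sigma$ is a
bounded $(\mathcal G_v)$-stopping time. The same holds for $\tau$.
Since $Y_k$ is nondecreasing and $Y_k(v)-v$ is a
$(\mathcal G_v)$-martingale, optional stopping gives
\begin{equation}\label{eq:wald}
\E|Y_k(\sigma)-Y_k(\tau)|
=\E\big[Y_k(\sigma\vee\tau)-Y_k(\sigma\wedge\tau)\big]=\E|\sigma-\tau|.
\end{equation}
It follows that
\[
\E|\Delta(t)|\le\sum_k|\nu_k|\,\E\Big|\int_0^t(a_k-b_k)\,ds\Big|
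\le C\int_0^t\E|\Delta(s)|\,ds+C\sum_k\E\|Q_k\|.
\]
Now use \eqref{eq:SQ} and Gronwall's inequality.
\end{proof}

\subsection{Exact asymptotics}

For a bounded measurable path $w$, let $\Lambda w$ be the solution $y$
of
\[
y(t)=w(t)+\int_0^tDF(x(s))\,y(s)\,ds.
\]
Define $\Lambda^V$ in the same way with $DF^V(x^V(s))$. These maps are
linear, and Gronwall's inequality gives
\begin{equation}\label{eq:Lambda}
\|\Lambda w\|+\|\Lambda^Vw\|\le C\|w\|,\qquad
\|\Lambda^Vw-\Lambda w\|\le o(1)\|w\|.
\end{equation}
For the Euler method, set $R=0$ and
\[
\HH(t)=\frac12\int_0^t(DF\,F)(x(s))\,ds.
\]
For the midpoint method, set
$R=\frac12h^2(u^2-u)DF^V(\hat Z)F^V(z)$ and
\[
\HH(t)=\int_0^t\Big[\frac16(DF)^2F+\frac1{24}F^THF\,F\Big](x(s))\,ds.
\]
In both cases $\|R\|\le Ch^2$ and $R$ vanishes at the grid points. Let
\[
\Err=\Lambda\HH,\qquad S=\sum_kS_k\nu_k.
\]

Two observations will identify the limits. First, $z(s)$, $\hat Z(s)$
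and $x^V(s)$ are all within $\Gamma+\|x^V-x\|+Ch$ of $x(s)$, and this
quantity has mean $o(1)$. By (i) and (ii), we have the following rule.
\begin{itemize}
\item[$(*)$] In a product of the functions $A_k^V$, $F^V$ and their
first two derivatives, evaluated at any of these points, we may drop the
superscript $V$ and evaluate at $x(s)$. The change is $o(1)$ in
$\E\|\cdot\|$.
\end{itemize}
Second, for continuous $\phi$ and $\psi$,
\begin{equation}\label{eq:avg}
\int_0^t\phi(u(s))\psi(s)\,ds\to\int_0^1\phi(v)\,dv\int_0^t\psi(s)\,ds
\qquad\text{uniformly in }t\le T.
\end{equation}
To see this, replace $\psi(s)$ by $\psi(\eta(s))$ and integrate over
each step.

The next lemma is the source of both the limit theorem below and the
weak error.

\begin{lemma}\label{lem:main}
Under either coupling,
\begin{equation}\label{eq:main}
\Delta-R=\Lambda^V(M+S)+h^p\Err+r,\qquad
\E\|r\|\le C\sqrt h\,\sup_{t\le T}\E|\Delta(t)|+o(h^p).
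\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:error} is equivalent to
$\Delta-R=\Lambda^V(M+S+P+r_0)$, where
\begin{align*}
r_0(t)&=\int_0^t\big[F^V(X)-F^V(Z)-DF^V(x^V)\Delta\big]ds,\\
P(t)&=\sum_k\big(Q_k(t)-S_k(t)\big)\nu_k-R(t)+\int_0^tDF^V(x^V)R\,ds.
\end{align*}
Lemma~\ref{lem:lin} with $g=F^V$, for which
$\omega_g(\sqrt h)\le C\sqrt h$, shows that $r_0$ obeys the bound
claimed for $r$. By \eqref{eq:Lambda}, it remains to prove that
$\E\|h^{-p}P-\HH\|\to0$.

Insert \eqref{eq:taylor} into $P$, and use \eqref{eq:xi} and $(*)$. Up
to $o(1)$ in $\E\|\cdot\|$, the Euler method gives
$h^{-1}P(t)=\int_0^tu\,(DF\,F)(x)\,ds$. For the midpoint method, the
terms of order $h$ in \eqref{eq:taylor} cancel $-R(t)$ exactly, by
\eqref{eq:saw}. To the same accuracy, what remains is
\[
h^{-2}P(t)=\int_0^t\Big[\Big(\frac u2+\frac{u^2-u}2\Big)(DF)^2F
+\frac12\Big(u-\frac12\Big)^2F^THF\,F\Big](x)\,ds.
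\]
The averages of $u$, $u^2/2$ and $(u-\frac12)^2/2$ over $[0,1]$ are
$1/2$, $1/6$ and $1/24$, so \eqref{eq:avg} completes the proof.
\end{proof}

Let $G$ be a continuous centered Gaussian process with independent
increments and covariance
\[
\E\,G(t)G(t)^T=\Sigma(t)
=\frac14\sum_k\int_0^t\big|\nabla A_k(x(s))\cdot F(x(s))\big|\,ds\;
\nu_k\nu_k^T.
\]
The symbol $\Rightarrow$ denotes convergence in distribution in the
Skorokhod space on $[0,T]$.

\begin{theorem}\label{thm:exact}
Let $X$ and $Z$ be given by the split coupling. For the Euler method and
every $0<\beta<1$,
\[
\E\|V^\beta(X-Z)-\Err\|\to0.
\]
For the midpoint method,
\begin{align*}
\E\|V^{2\beta}(X-Z-R)-\Err\|&\to0&&\text{if }0<\beta<1/3,\\
V^{2\beta}(X-Z-R)&\Rightarrow\Lambda(G+\HH)&&\text{if }\beta=1/3,\\
V^{(1+\beta)/2}(X-Z)&\Rightarrow\Lambda G&&\text{if }1/3<\beta<1.
\end{align*}
\end{theorem}

\begin{proof}
The terms $Y_{k,1}$ in \eqref{eq:split} cancel in $\Delta$. By
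Lemma~\ref{lem:rtc}, $M$ is therefore a martingale with jumps of size at
most $C/V$, and
\[
\langle M\rangle_t=\frac1V\sum_k\int_0^t|a_k-b_k|\,ds\;\nu_k\nu_k^T,
\qquad
\E|\Delta(t)|\le\sum_k|\nu_k|\int_0^t\E|a_k-b_k|\,ds.
\]
We have $|a_k-b_k|\le C(|\Delta|+|\xi|+h)$, and $\E|\xi|=o(h)$ by
\eqref{eq:xi}. Gronwall's inequality yields $\E|\Delta(t)|\le Ch$, so
$\E|a_k-b_k|\le Ch$. Doob's inequality then gives
$\E\|M\|\le C\sqrt{h/V}$.

Put $\varepsilon=h^p+\sqrt{h/V}$. Applying Gronwall's inequality
pathwise to \eqref{eq:error} and using \eqref{eq:SQ}, we get
$\E\|\Delta\|\le C\varepsilon$. Also
$\E\|S\|\le C\sqrt h\,\varepsilon$. Hence \eqref{eq:main} and
\eqref{eq:Lambda} give
\begin{equation}\label{eq:twoterms}
\E\|\Delta-R-\Lambda M-h^p\Err\|=o(\varepsilon).
\end{equation}
For the Euler method, and for the midpoint method with $\beta<1/3$, we
have $\sqrt{h/V}=o(h^p)$. The first two assertions follow.

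For the other two, $p=2$, so $\E\|\Delta\|=o(h)$. Together with
\eqref{eq:taylor}, \eqref{eq:xi} and $(*)$, this shows that
\[
\sup_{s\le T}\E\big|a_k-b_k-h(u-\tfrac12)\nabla A_k(x)\cdot F(x)\big|=o(h).
\]
The average of $|u-\frac12|$ is $1/4$, so \eqref{eq:avg} implies
$(V/h)\langle M\rangle_t\to\Sigma(t)$ in $L^1$. The jumps of
$\sqrt{V/h}\,M$ are at most $C(Vh)^{-1/2}\to0$. By
Lemma~\ref{lem:mclt}, $\sqrt{V/h}\,M\Rightarrow G$. Skorokhod
convergence to a continuous path is uniform, so \eqref{eq:Lambda} and
the continuous mapping theorem give
$\sqrt{V/h}\,\Lambda M\Rightarrow\Lambda G$. Now multiply
\eqref{eq:twoterms} by $\sqrt{V/h}=V^{(1+\beta)/2}$. If $\beta=1/3$,
then $h^2=\sqrt{h/V}$ and the limit is $\Lambda G+\Err$. If $\beta>1/3$,
then $R$ and $h^2\Err$ are $o(\sqrt{h/V})$ and the limit is $\Lambda G$.
\end{proof}

\section{Weak error analysis}\label{sec:weak}

\begin{theorem}\label{thm:weak}
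Let $f:\R^d\to\R$ be $C^1$, with $|f(y)|\le Ke^{K|y|}$ for some $K$, and
let $0<\beta<1$.
\begin{enumerate}
\item[(a)] For the Euler method and every $t\le T$,
\[
\lim_{V\to\infty}V^\beta\big(\E f(X(t))-\E f(Z(t))\big)
=\nabla f(x(t))\cdot\Err(t).
\]
\item[(b)] For the midpoint method, let $V$ range over values for which
$T$ is a grid point. If $\beta>1/2$, suppose also that $\nabla f$ is
locally Lipschitz. Then
\[
\lim_{V\to\infty}V^{2\beta}\big(\E f(X(T))-\E f(Z(T))\big)
=\nabla f(x(T))\cdot\Err(T).
\]
In particular, $|\E f(X(T))-\E f(Z(T))|\le C(f,T)V^{-2\beta}$ for every
compactly supported $C^2$ function $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the marginal laws matter, so we choose the common-clock coupling.
By Theorem~\ref{thm:strong},
\begin{equation}\label{eq:key}
\sqrt h\,\sup_{t\le T}\E|\Delta(t)|
\le C\big(h^{p+1/2}+h^2(Vh)^{-1/2}\big)=o(h^p).
\end{equation}
Thus $\E\|r\|=o(h^p)$ in \eqref{eq:main}. The map $\Lambda^V$ commutes
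with expectation by Fubini's theorem, and $M+S$ has mean zero. Taking
expectations in \eqref{eq:main} therefore gives
\[
\E\Delta(t)=\E R(t)+h^p\Err(t)+o(h^p).
\]

Next, $\omega_f(\sqrt h)\,\E|\Delta(t)|=o(h^p)$. If $p=1$ or
$\beta\le1/2$, this holds because Theorem~\ref{thm:strong} gives
$\E|\Delta(t)|\le Ch^p$ and $\omega_f(\sqrt h)\to0$. Otherwise
$\omega_f(\sqrt h)\le C\sqrt h$ and \eqref{eq:key} applies. By
Lemma~\ref{lem:lin},
\[
\E f(X(t))-\E f(Z(t))
=\nabla f(x^V(t))\cdot\big(\E R(t)+h^p\Err(t)\big)+o(h^p).
\]
In both (a) and (b), $R$ vanishes at the time in question, and
$x^V\to x$. This proves the limits. The bound in (b) follows because the
admissible values of $V$ form a sequence tending to infinity, and a
convergent sequence is bounded.
\end{proof}

\begin{remark}
The convention that $T$ is a grid point is also made in \cite{AGK}.
Theorems 4.1 and 4.5 of that paper state no growth condition on $f$, but
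some restriction must be understood: a Poisson leap is unbounded even
after the cutoff, so $\E f(Z(T))$ need not exist for an arbitrary $C^1$
function. The limit in (b) is proved in \cite{AGK} for $\beta<1/3$. The
remark after Theorem 4.5 there asks for the exact weak error when
$\beta\ge1/3$, and (b) shows that the same formula holds.
\end{remark}

\section{An example}\label{sec:example}

Consider a single species that decays at unit rate, with $x_0=1$, as in
\cite[Example 5.1]{AGK}. Near the path $x(t)=e^{-t}$ we have $F(y)=-y$.
Hence $\Err(t)=\frac12te^{-t}$ for the Euler method and
$\Err(t)=-\frac16te^{-t}$ for the midpoint method. For every
$\beta\in(0,1)$, Theorem~\ref{thm:weak} shows that $\E X(1)-\E Z(1)$ is
asymptotic to $h/(2e)$ and $-h^2/(6e)$, respectively, when $1/h$ is an
integer. These agree with the errors of the two deterministic schemes,
\[
e^{-1}-(1-h)^{1/h}\sim\frac h{2e},\qquad
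e^{-1}-\Big(1-h+\frac{h^2}2\Big)^{1/h}\sim-\frac{h^2}{6e}.
\]
The midpoint constant is printed with a plus sign in that example of
\cite{AGK}, but the simulated error reported there is negative, as found
here.

\appendix
\section{Appendix}

The first result is the random time change representation of counting
processes; see \cite[Chapter 1]{AKu} and \cite[Chapter 6]{EK}.

\begin{lemma}\label{lem:rtc}
For $1\le j\le m$, let $\lambda_j(s,N)\ge0$ be bounded and measurable,
and let it depend on the path $N=(N_1,\dots,N_m)$ only up to time $s$.
For any right-continuous counting paths $Y_j$, the system
\[
N_j(t)=Y_j\Big(\int_0^t\lambda_j(s,N)\,ds\Big)
\]
has a unique solution on each interval $[0,t]$, obtained by passing from
one jump to the next. Suppose the $Y_j$ are independent unit-rate
Poisson processes. Then the $N_j$ have no common jumps, and the
processes $N_j(t)-\int_0^t\lambda_j\,ds$ are martingales in the
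filtration of $N$. These two properties determine the law of $N$. The
martingales are square integrable and orthogonal, with predictable
quadratic variations $\int_0^t\lambda_j\,ds$.
\end{lemma}

The second is a case of the martingale central limit theorem
\cite[Theorem 7.1.4]{EK}.

\begin{lemma}\label{lem:mclt}
Let $M_n$ be square integrable $\R^d$-valued martingales starting at
zero, whose jumps are bounded by constants tending to zero. Suppose that
the predictable covariations $\langle M_n\rangle$ are continuous and
that $\langle M_n\rangle_t\to\Sigma(t)$ in probability for each $t$,
where $\Sigma$ is continuous and deterministic. Then $M_n$ converges in
distribution to the continuous centered Gaussian process with
independent increments and covariance $\Sigma$.
\end{lemma}

\end{document}
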